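\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\tr}{\vartriangleright}

\title{Compacta from Posets via Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Posets, Bases, Compacta, Refiners, Stone Duality}
\subjclass[2020]{06A07, 54D70, 54D80, 54E45}

\begin{document}

\begin{abstract}
We give a short proof of the Barto\v{s}--Bice--Vignati duality, which presents every second countable $\mathsf{T}_1$ compactum as the spectrum of a graded poset with finite levels and, in the metrisable case, extends to an equivalence of categories. The poset is given by one formula in terms of a growing finite set of marked points. The calculus of stars behind the equivalence is replaced by one lemma about covers.
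\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Since the work of Stone \cite{Stone} and Wallman \cite{Wallman}, compact spaces have been described by lattices whose elements stand for open or closed sets. De Vries \cite{deVries} captured compact Hausdorff spaces and all their continuous maps by adding a relation for closed containment, at the price of a modified composition law. Barto\v{s}, Bice and Vignati \cite{BBV} found a description by \emph{$\omega$-posets}, whose finite levels stand for finer and finer open covers. It has since been used to construct continua \cite{BBV2} and to study their homeomorphisms \cite{BM,Rokhlin}.

Their main result has two halves. The first concerns objects. The spectrum of an $\omega$-poset is a second countable $\mathsf{T}_1$ compactum. Conversely, every such space has a graded $\omega$-band-basis, and is therefore the spectrum of a predetermined branching graded $\omega$-poset \cite[Theorem 1.34 and Corollary 2.10]{BBV}. The second half concerns morphisms. Regular prime $\omega$-posets, with strong refiners under star-composition, form a category equivalent to that of metrisable compacta, and the spectrum functor on all $\wedge$-preserving refiners factors through it \cite[Theorems 3.4 and 3.25]{BBV}.

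In the original proof of the first half, each cover is built from the previous one and then repaired so that only singletons occur twice. The properties of the resulting basis are drawn from general results on levels, caps and predetermined posets. The second half rests on a theory of round selectors and a calculus of stars, in which associativity is checked by hand \cite[\S\S2.5, 2.6 and 3.3]{BBV}.

Two later accounts are closest to ours. Malicki \cite[\S3]{Malicki} shortens the first half. He keeps the original refinement step but takes the disjoint union of the covers, so the poset need no longer be a basis ordered by inclusion, and he does not discuss refiners there. Bice and Malicki \cite[\S2]{BM} extend the second half to non-prime posets and more general refiners, quoting \cite{BBV} for associativity.

\subsection*{Outline}

We prove both halves from the definitions. Beyond elementary topology we use only Zorn's lemma and Urysohn's theorem that second countable regular $\mathsf{T}_1$ spaces are metrisable.

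In \S\ref{Bases} we construct the basis (Theorem \ref{GradedBasis}). As in \cite[Theorem 1.34]{BBV}, a cover is made minimal by marking a point in each member and deleting it from the others. Our change is to choose the marks before any covers and to keep every mark at all later stages. A basic set is then comparable with every basic set containing its mark. This makes finite covers bands at once, and no repairs are needed.

In \S\ref{Spectra} we complete the first half (Theorem \ref{Representation}). The opening facts on spectra are proved much as in \cite{BBV} and are included for completeness. We then show that every star condition says that a certain closed set is covered (Lemma \ref{StarLemma}). Special cases appear in \cite[Propositions 2.33, 3.15 and 3.19]{BBV} and \cite[\S2.2]{BM}. The general statement has a two-line proof, and it is the only fact about stars that we need.

In \S\ref{Morphisms} we obtain the second half (Theorem \ref{Equivalence}). A refiner sends a point to the only point contained in its image, which makes functoriality immediate. The correspondence between strong refiners and closed containment, known from \cite{BBV,BM}, is established before any category laws, so these laws are simply inherited from composition of functions. The same proof gives the extensions in \cite{BM} just mentioned.

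\subsection*{Future Work}

We do not revisit the other results of \cite{BBV}, such as those on subcontinua. Nor do we try to control the overlap graphs of our covers. It would be interesting to know how far a good choice of marks can do so, as these graphs are the input for the constructions in \cite{BBV2}.

\section{Marked Bases}\label{Bases}

The aim of this section is to write down a basis whose inclusion order is graded and detects covers.

\subsection{Preliminaries}

Our terminology is that of \cite{BBV}. In particular, a \emph{compactum} need not be Hausdorff. For a relation $R$ and a set $A$, put
\[A^R=\{b:a\mathrel{R}b\text{ for some }a\in A\}.\]
We drop the braces around singletons, and a reversed symbol denotes the inverse relation. So in a poset, $p^\leq$ and $p^\geq$ consist of the elements above and below $p$ respectively.

Let $\PP$ be a poset. A subset $A$ \emph{refines} a subset $B$ if $A\subseteq B^\geq$. A \emph{band} is a finite subset $B$ such that every element of $\PP$ is comparable with a member of $B$. A \emph{cap} is a subset refined by a band. Supersets of caps are caps, and every cap contains a finite cap.

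The \emph{rank} $\rk(p)$ is the supremum of those $k$ for which there is a chain $p=p_0<\dots<p_k$. We call $\PP$ an \emph{$\omega$-poset} if all ranks are finite and so is every \emph{cone} $\PP^n=\{p:\rk(p)\leq n\}$. The minimal elements of $\PP^n$ form the \emph{level} $\PP_n$. An $\omega$-poset is
\begin{enumerate}
\item \emph{graded} if, whenever $p<q$ and $\rk(q)<k<\rk(p)$, some $s$ of rank $k$ satisfies $p<s<q$;
\item \emph{predetermined} if, for every non-minimal $p$, some $q<p$ satisfies $q^<\subseteq p^\leq$.
\end{enumerate}
A poset is \emph{branching} if, whenever $p<q$, some $s<q$ is incomparable with $p$.

Bases are always ordered by inclusion. A \emph{band-basis} is one whose bands are exactly its finite subfamilies covering the space. A \emph{cap-basis} is one whose caps are exactly its subfamilies covering the space. The prefix $\omega$ indicates that the basis is an $\omega$-poset.

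\begin{lemma}[{\cite[Propositions 1.7 and 1.37]{BBV}}]\label{CapsCover}
A basis of non-empty open sets of a $\mathsf{T}_1$ space is branching, and all its caps are covers.
\end{lemma}

\begin{proof}
If $p\subsetneq q$, pick $x\in p$ and $y\in q\setminus p$. A basic neighbourhood of $y$ inside $q\setminus\{x\}$ is then strictly below $q$ and incomparable with $p$.

If a finite subfamily $B$ fails to cover some $x$, pick one point from each member of $B$. A basic neighbourhood of $x$ avoiding these points is comparable with no member of $B$. So bands are covers, and hence so are caps.
\end{proof}

\subsection{Marks}

\begin{center}
\textbf{From here to the end of \S\ref{Bases}, $X$ is a $\mathsf{T}_1$ space with a basis $(u_n)_{n\in\omega}$, where $u_0=X$.}
\end{center}

Call two points \emph{$n$-equivalent} if they lie in the same sets among $u_0,\dots,u_n$. There are finitely many $n$-equivalence classes. Starting from $F_{-1}=\emptyset$, we obtain finite sets of \emph{marks} $F_0\subseteq F_1\subseteq\dots$ by the following rule.
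\begin{quote}
To form $F_n$, add to $F_{n-1}$ one new point from each $n$-equivalence class that is not contained in $F_{n-1}$.
\end{quote}

Let $\tau_n$ be the finite topology generated by $u_0,\dots,u_n$ and the sets $X\setminus\{x\}$, for $x\in F_n$. These topologies increase with $n$ and consist of open sets, as $X$ is $\mathsf{T}_1$. The smallest $\tau_n$-neighbourhood of a mark $x\in F_n$ is
\[b_n(x)=\bigcap\{u_i:i\leq n\text{ and }x\in u_i\}\setminus(F_n\setminus\{x\}).\]
In particular,
\begin{equation}\label{OneMark}
b_n(x)\cap F_n=\{x\}.
\end{equation}
Our basis will be
\[\PP=\bigcup_{n\in\omega}C_n,\qquad\text{where}\qquad C_n=\{b_n(x):x\in F_n\}.\]
The basis for the cofinite topology in \cite[Example 2.18]{BBV} has this shape too. Everything we need about $\PP$ comes from the next two observations.

\begin{lemma}\label{Comparable}
If $x\in F_n$ and $x\in q\in C_m$ then
\[m\leq n\ \Rightarrow\ b_n(x)\subseteq q\qquad\text{and}\qquad m\geq n\ \Rightarrow\ q\subseteq b_n(x).\]
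\end{lemma}

\begin{proof}
If $m\leq n$ then $q$ is a $\tau_n$-neighbourhood of $x$. If $m\geq n$ then $x\in F_m$, so $q=b_m(x)$ by \eqref{OneMark}, and $b_n(x)$ is a $\tau_m$-neighbourhood of $x$.
\end{proof}

\begin{lemma}\label{NewMarks}
Every $O\in\tau_n$ is a union of members of $C_{n+1}$. If $O\nsubseteq F_n$ then $O$ also contains a point of $F_{n+1}\setminus F_n$.
\end{lemma}

\begin{proof}
Take $z\in O$. If $z\in F_n$ then $z\in b_{n+1}(z)\subseteq O$. Otherwise, let $y$ be the unique point of $F_{n+1}\setminus F_n$ that is $(n+1)$-equivalent to $z$. The same generators of $\tau_n$ contain $y$ and $z$, so $y\in O$ and hence $b_{n+1}(y)\subseteq O$. By uniqueness, $z\notin F_{n+1}\setminus\{y\}$, so $z\in b_{n+1}(y)$.
\end{proof}

\subsection{Ranks and Bands}

\begin{thm}\label{GradedBasis}
Every second countable $\mathsf{T}_1$ compactum has a graded $\omega$-band-basis of non-empty sets which is also a cap-basis, predetermined and branching.
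\end{thm}

\begin{proof}
We show that $\PP$ has these properties when $X$ is compact. If $X$ is empty then so is $\PP$, and all is trivial. So assume that $X\neq\emptyset$, in which case $C_0=\{X\}$.

\emph{Covers.} As $u_n\in\tau_n$, Lemma \ref{NewMarks} shows that $\PP$ is a basis. Any cover $C\subseteq\PP$ has a member containing a given mark $x\in F_n$, and this member is comparable with $b_n(x)$ by Lemma \ref{Comparable}. So finite covers are bands and, by compactness, all covers are caps. Lemma \ref{CapsCover} gives the converses and shows that $\PP$ is branching.

\emph{Ranks.} Let $\ell(p)$ be the least $n$ with $p\in C_n$. We make three claims.
\begin{enumerate}
\item[(a)] A set with more than one point lies in at most one $C_m$.
\item[(b)] If $p\subsetneq q$ in $\PP$ then $\ell(q)<\ell(p)$.
\item[(c)] If also $\ell(q)<k<\ell(p)$ then $p\subsetneq s\subsetneq q$, for some $s\in\PP$ with $\ell(s)=k$.
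\end{enumerate}
For (a), say $b_m(x)\neq\{x\}$. Then $b_m(x)\nsubseteq F_m$, so by Lemma \ref{NewMarks} it contains a second point of $F_{m+1}$. By \eqref{OneMark}, it lies in no $C_k$ with $k>m$.

For (b) and (c), write $p=b_n(x)$ with $n=\ell(p)$. As $x\in q\nsubseteq p$, Lemma \ref{Comparable} gives (b). In (c) we have $q\in\tau_{k-1}$, so Lemma \ref{NewMarks} gives $s\in C_k$ with $x\in s\subseteq q$. Then $p\subseteq s$ by Lemma \ref{Comparable}, and $p\neq s$ as $k<\ell(p)$. Thus $s$ has more than one point, so $\ell(s)=k$ by (a), and in particular $s\neq q$.

By (b), $\rk\leq\ell$. If $\ell(p)>0$ then $p$ is strictly below some $s$ with $\ell(s)=\ell(p)-1$: take $s=X$ when $\ell(p)=1$, and otherwise apply (c) with $q=X$. So $\rk=\ell$ by induction. The cones are therefore the finite sets $C_0\cup\dots\cup C_n$, and (c) says that $\PP$ is graded.

\emph{Predetermination.} If $p=b_n(x)$ is not minimal then it has more than one point, so $q=b_{n+1}(x)\subsetneq p$ by (a). Say $q\subsetneq s\in C_m$. Lemma \ref{Comparable}, applied to $q$, rules out $m>n$. Applied to $p$, it then gives $p\subseteq s$.
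\end{proof}

\section{Spectra}\label{Spectra}

We now pass from posets to spaces and translate stars into statements about covers.

\begin{center}
\textbf{In this section $\PP$ denotes an arbitrary $\omega$-poset.}
\end{center}

\subsection{Points}

\begin{lemma}\label{Levels}
Every level is a band. Every cap is refined by both $\PP_n$ and $\PP\setminus\PP^n$, for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Each $p\in\PP^n$ is above an element of $\PP_n$. Each $p\notin\PP^n$ is below an element of rank $n$, found on a longest chain above $p$, and this element lies in $\PP_n$. So $\PP_n$ is a band refined by $\PP\setminus\PP^n$. If $B$ is a band contained in $\PP^n$ then no element of $\PP_n$ is strictly above a member of $B$, so $\PP_n$ refines $B$.
\end{proof}

A \emph{selector} is a set $S\subseteq\PP$ meeting every cap or, equivalently, one for which $\PP\setminus S$ is not a cap. The \emph{spectrum} $\Sp\PP$ is the set of minimal selectors, which we call \emph{points}. For $p\in\PP$ and $A\subseteq\PP$, put
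\[[p]=\{S\in\Sp\PP:p\in S\}\qquad\text{and}\qquad[A]=\bigcup_{p\in A}[p].\]
The sets $[p]$ generate the topology of $\Sp\PP$. If none is empty, $\PP$ is called \emph{prime}.

As caps contain finite caps, the intersection of a chain of selectors is a selector. By Zorn's lemma, every selector thus contains a point. Applying this to the complement of a non-cap, we get
\begin{equation}\label{CapIffCover}
C\text{ is a cap}\qquad\Leftrightarrow\qquad[C]=\Sp\PP.
\end{equation}
Minimality of points also gives
\begin{equation}\label{Minimality}
p\in S\in\Sp\PP\qquad\Rightarrow\qquad(\PP\setminus S)\cup\{p\}\text{ is a cap}.
\end{equation}

\begin{prp}\label{Compactum}
Every point is a filter, i.e.\ upwards closed and downwards directed. The sets $[p]$ form a basis, and $\Sp\PP$ is a second countable $\mathsf{T}_1$ compactum.
\end{prp}

\begin{proof}
Take $p\in S\in\Sp\PP$. If $p\leq q\notin S$ then the cap in \eqref{Minimality} would refine $\PP\setminus S$, which is not a cap. So $S$ is upwards closed. Given $p,q\in S$, some level refines both $(\PP\setminus S)\cup\{p\}$ and $(\PP\setminus S)\cup\{q\}$. This level contains some $s\in S$, which is below nothing in $\PP\setminus S$, so $s\leq p,q$.

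It follows that the countably many sets $[p]$ form a basis. No point contains another, so $\Sp\PP$ is $\mathsf{T}_1$. Basic covers have finite subcovers, by \eqref{CapIffCover}.
\end{proof}

\subsection{Representation}

\begin{thm}\label{Representation}
Up to homeomorphism, the second countable $\mathsf{T}_1$ compacta are exactly the spectra of $\omega$-posets. The poset can always be taken to be graded, predetermined, branching and prime.
\end{thm}

\begin{proof}
One direction is Proposition \ref{Compactum}. For the other, let $\PP$ be the basis of $X$ from Theorem \ref{GradedBasis} and put $S_x=\{p\in\PP:x\in p\}$. As $\PP$ is a cap-basis, $S$ is a selector precisely when $\PP\setminus S$ fails to cover $X$, i.e.\ when $S$ contains some $S_x$. As $X$ is $\mathsf{T}_1$, we have $S_x\nsubseteq S_y$ whenever $x\neq y$. So $x\mapsto S_x$ is a bijection onto $\Sp\PP$. It takes each $p$ onto $[p]$, so it is a homeomorphism and $\PP$ is prime.
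\end{proof}

The next result is not needed below, but it completes the correspondence between posets and bases.

\begin{prp}[{\cite[Theorem 2.29]{BBV}}]
If $\PP$ is prime then $\BB=\{[p]:p\in\PP\}$ is an $\omega$-cap-basis of $\Sp\PP$.
\end{prp}

\begin{proof}
Caps of $\BB$ are covers by Lemma \ref{CapsCover}. The monotone surjection $p\mapsto[p]$ takes bands to bands, so covers from $\BB$ are caps by \eqref{CapIffCover}.

By \eqref{CapIffCover} and Lemma \ref{Levels}, every open cover is refined by a cofinite subfamily of $\BB$. Given $S\in b\in\BB$, the cover $\{b,\Sp\PP\setminus\{S\}\}$ then shows that $b$ has only finitely many upper bounds, and hence finite rank. Now fix $n$. As $\Sp\PP$ is $\mathsf{T}_1$, any basic neighbourhood of a point is either a singleton or contains a smaller one. So the singletons in $\BB$ and the members of rank at least $n$ together form a cover. All but finitely many members of $\BB$ lie properly inside members of a finite subcover, and hence have rank greater than $n$.
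\end{proof}

\subsection{Stars}

Write $p\wedge q$ if $p$ and $q$ have a common lower bound. The \emph{star} of $p$ in a cap $C$ is $Cp=C\cap p^\wedge$. Following \cite[\S2.2]{BM}, put
\[\overline{p}=\{S\in\Sp\PP:S\subseteq p^\wedge\}=\Sp\PP\setminus[\PP\setminus p^\wedge].\]
This set is closed, and it contains $[p]$ because points are filters. If $\PP$ is prime then $p\wedge q$ just says that $[p]$ meets $[q]$, so $\overline{p}$ is the closure of $[p]$. In general,
\begin{equation}\label{ClosuresMeet}
p\wedge q\qquad\Rightarrow\qquad\overline{p}\cap\overline{q}\neq\emptyset.
\end{equation}
Indeed, say $r\leq p,q$. Every band has a member comparable with $r$, so every cap meets $r^\wedge$. Thus $r^\wedge$ contains a point, which lies in $\overline{p}\cap\overline{q}$.

\begin{lemma}\label{StarLemma}
For any $p\in\PP$ and $A\subseteq\PP$,
\[Cp\subseteq A\text{ for some cap }C\qquad\Leftrightarrow\qquad\overline{p}\subseteq[A].\]
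\end{lemma}

\begin{proof}
The left side says that $A\cup(\PP\setminus p^\wedge)$ contains a cap, i.e.\ is a cap. By \eqref{CapIffCover}, this means that $[A]$ and $\Sp\PP\setminus\overline{p}$ cover $\Sp\PP$.
\end{proof}

The \emph{star-below} relation $p\tl q$ means that $Cp\subseteq q^\geq$, for some cap $C$. As $[q^\geq]=[q]$, the lemma gives
\begin{equation}\label{StarBelow}
p\tl q\qquad\Leftrightarrow\qquad\overline{p}\subseteq[q].
\end{equation}

\subsection{Regularity}

We call $\PP$ \emph{regular} if every cap is $\tl$-refined by a cap, i.e.\ if $C^\tr$ is a cap whenever $C$ is.

\begin{prp}\label{Regular}
$\PP$ is regular if and only if every open $O\subseteq\Sp\PP$ satisfies
\begin{equation}\label{Approximation}
O=\bigcup\{[p]:\overline{p}\subseteq O\}.
\end{equation}
Hence regular $\omega$-posets have metrisable spectra, and prime $\omega$-posets with metrisable spectra are regular.
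\end{prp}

\begin{proof}
Say $\PP$ is regular and $S\in[q]\subseteq O$. By \eqref{Minimality}, $C=(\PP\setminus S)\cup\{q\}$ is a cap, so $S$ meets $C^\tr$. This gives $p\in S$ and $c\in C$ with $S\in\overline{p}\subseteq[c]$. Then $c\in S$, so $c=q$ and $\overline{p}\subseteq O$. Conversely, \eqref{StarBelow} and \eqref{Approximation} give $[C^\tr]=[C]$ for every $C\subseteq\PP$, so $\PP$ is regular by \eqref{CapIffCover}.

Finally, \eqref{Approximation} implies that $\Sp\PP$ is a regular space, and so metrisable by Urysohn's theorem. For prime $\PP$ it is equivalent to regularity of the space.
\end{proof}

Call $L\subseteq\PP$ \emph{linked} if $p\wedge q$ for all $p,q\in L$. The following is a variant of \cite[Corollary 2.45]{BBV} and of a result on cliques in \cite[\S2.2]{BM}.

\begin{lemma}\label{UniquePoint}
If $\PP$ is regular then any linked selector $L$ contains exactly one point, namely $L^\tl$.
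\end{lemma}

\begin{proof}
Being a selector, $L$ contains a point. Let $S$ be any such point. For all $p\in L$, we have $S\subseteq L\subseteq p^\wedge$, i.e.\ $S\in\overline{p}$. So $L^\tl\subseteq S$, by \eqref{StarBelow}. On the other hand, \eqref{Approximation} applied to basic open sets gives $S\subseteq S^\tl\subseteq L^\tl$.
\end{proof}

\section{Morphisms}\label{Morphisms}

It remains to match relations between posets with continuous maps between spectra.

\begin{center}
\textbf{In this section $\PP$, $\QQ$ and $\RR$ denote regular $\omega$-posets.}
\end{center}

\subsection{Refiners}

We regard ${\sqsupset}\subseteq\QQ\times\PP$ as a relation from $\PP$ to $\QQ$. It is a \emph{refiner} if $C^\sqsupset$ is a cap of $\PP$ for every cap $C$ of $\QQ$. It is \emph{$\wedge$-preserving} if
\[q\sqsupset p,\quad q'\sqsupset p'\quad\text{and}\quad p\wedge p'\qquad\Rightarrow\qquad q\wedge q'.\]
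Given also ${\sqsupset'}\subseteq\RR\times\QQ$, the composite ${\sqsupset'}\circ{\sqsupset}$ relates $r$ to $p$ when $r\sqsupset'q\sqsupset p$ for some $q$. Both properties hold for identity relations and pass to composites. Below, $\phi^{-1}[q]$ and $\phi^{-1}[A]$ denote the preimages of the open sets $[q]$ and $[A]$.

\begin{prp}\label{InducedMap}
If ${\sqsupset}\subseteq\QQ\times\PP$ is a $\wedge$-preserving refiner and $S\in\Sp\PP$ then
\[\phi_\sqsupset(S)=S^{\sqsubset\tl}\]
is the only point of $\Sp\QQ$ contained in $S^\sqsubset$. The map $\phi_\sqsupset$ is continuous, with
\begin{equation}\label{Preimage}
\phi_\sqsupset^{-1}[q]=[q^{\tr\sqsupset}].
\end{equation}
Moreover, ${\sqsupset}\mapsto\phi_\sqsupset$ preserves identities and composition.
\end{prp}

\begin{proof}
For every cap $C$ of $\QQ$, the point $S$ meets the cap $C^\sqsupset$, so $S^\sqsubset$ meets $C$. As $S$ is a filter and $\sqsupset$ is $\wedge$-preserving, $S^\sqsubset$ is also linked. So Lemma \ref{UniquePoint} applies. Next, $q\in S^{\sqsubset\tl}$ precisely when $S$ meets $q^{\tr\sqsupset}$, which proves \eqref{Preimage} and hence continuity. The last statement follows from uniqueness, since $S\subseteq S$ and
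\[\phi_{\sqsupset'}(\phi_\sqsupset(S))\subseteq\phi_\sqsupset(S)^{\sqsubset'}\subseteq S^{\sqsubset\sqsubset'}.\qedhere\]
\end{proof}

\subsection{Strong Refiners}

The \emph{star} of any ${\sqsupset}\subseteq\QQ\times\PP$ is the relation where $q\sqsupset^*p$ means that $Cp\subseteq q^\sqsupset$, for some cap $C$ of $\PP$. By Lemma \ref{StarLemma},
\begin{equation}\label{StarFormula}
q\sqsupset^*p\qquad\Leftrightarrow\qquad\overline{p}\subseteq[q^\sqsupset].
\end{equation}
\emph{Star-composition} is defined by ${\sqsupset'}*{\sqsupset}=({\sqsupset'}\circ{\sqsupset})^*$. A \emph{strong refiner} is a $\wedge$-preserving refiner satisfying ${\sqsupset}={\tr}*{\sqsupset}$.

To a continuous map $\phi:\Sp\PP\to\Sp\QQ$ we assign the relation ${\tr_\phi}\subseteq\QQ\times\PP$ given by
\[q\tr_\phi p\qquad\Leftrightarrow\qquad\overline{p}\subseteq\phi^{-1}[q].\]
Note that ${\tr_\id}={\tr}$, by \eqref{StarBelow}. Also, \eqref{Approximation} shows that, for all $A\subseteq\QQ$,
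\begin{equation}\label{Pullback}
[A^{\tr_\phi}]=\phi^{-1}[A].
\end{equation}

\begin{prp}\label{Dictionary}
Let $\phi:\Sp\PP\to\Sp\QQ$ and $\psi:\Sp\QQ\to\Sp\RR$ be continuous and let ${\sqsupset}\subseteq\QQ\times\PP$ be a $\wedge$-preserving refiner. Then
\begin{enumerate}
\item $\tr_\phi$ is a $\wedge$-preserving refiner, and the map it induces is $\phi$;
\item ${\tr}*{\sqsupset}={\tr_{\phi_\sqsupset}}$;
\item ${\tr_\psi}*{\tr_\phi}={\tr_{\psi\circ\phi}}$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) By \eqref{CapIffCover} and \eqref{Pullback}, $\tr_\phi$ is a refiner. Say $q\tr_\phi p$, $q'\tr_\phi p'$ and $p\wedge p'$. By \eqref{ClosuresMeet}, some point $S$ lies in $\overline{p}\cap\overline{p'}$. Then $q$ and $q'$ lie in the filter $\phi(S)$, so $q\wedge q'$. Finally, \eqref{Pullback} for singletons says that $S^{\tl_\phi}=\phi(S)$ for every $S\in\Sp\PP$. So the induced map is $\phi$, by the uniqueness in Proposition \ref{InducedMap}.

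(2) Apply \eqref{StarFormula} to ${\tr}\circ{\sqsupset}$ and use \eqref{Preimage}.

(3) Two uses of \eqref{Pullback} give $[r^{\tr_\psi\tr_\phi}]=\phi^{-1}[r^{\tr_\psi}]=(\psi\circ\phi)^{-1}[r]$, for all $r\in\RR$. Now apply \eqref{StarFormula} to ${\tr_\psi}\circ{\tr_\phi}$.
\end{proof}

\subsection{The Equivalence}

Let $\mathbf{K}$ be the category of metrisable compacta and continuous maps. Let $\mathbf{P}$ be the category of regular prime $\omega$-posets and $\wedge$-preserving refiners under ordinary composition. On morphisms, put $\Sp({\sqsupset})=\phi_\sqsupset$ and $\mathsf{Q}({\sqsupset})={\tr}*{\sqsupset}$. On objects, $\mathsf{Q}$ is the identity.

\begin{thm}\label{Equivalence}\
\begin{enumerate}
\item $\Sp:\mathbf{P}\to\mathbf{K}$ is a full and essentially surjective functor.
\item The objects of $\mathbf{P}$ and the strong refiners form a category $\mathbf{S}$ under star-composition, with the relations $\tr$ as identities.
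\item $\Sp|_\mathbf{S}:\mathbf{S}\to\mathbf{K}$ is a fully faithful and essentially surjective functor, and thus an equivalence.
\item $\mathsf{Q}:\mathbf{P}\to\mathbf{S}$ is a functor and $\Sp=\Sp|_\mathbf{S}\circ\mathsf{Q}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{Compactum}, \ref{Regular} and \ref{InducedMap}, $\Sp$ is a functor into $\mathbf{K}$. It is full by Proposition \ref{Dictionary}(1). A metrisable compactum is second countable, so by Theorem \ref{Representation} it is homeomorphic to the spectrum of a prime $\omega$-poset. This poset is regular by Proposition \ref{Regular}, which proves (1).

By Proposition \ref{Dictionary}(1) and (2), each $\tr_\phi$ is a strong refiner inducing $\phi$, and each strong refiner $\sqsupset$ equals $\tr_{\phi_\sqsupset}$. So
\[\phi\mapsto{\tr_\phi}\qquad\text{and}\qquad{\sqsupset}\mapsto\phi_\sqsupset\]
are mutually inverse bijections between continuous maps $\Sp\PP\to\Sp\QQ$ and strong refiners from $\PP$ to $\QQ$. They match $\id$ with $\tr$ and, by Proposition \ref{Dictionary}(3), composition of maps with star-composition. Closure under star-composition, associativity and the identity laws therefore carry over from $\mathbf{K}$. This proves (2) and, together with (1), also (3).

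Lastly, $\mathsf{Q}({\sqsupset})={\tr_{\phi_\sqsupset}}$ by Proposition \ref{Dictionary}(2). So $\mathsf{Q}$ is the functor $\Sp$ followed by the first bijection above, which proves (4).
\end{proof}

\begin{rmk}
Primeness was used only to check that the posets from Theorem \ref{Representation} are regular when their spectra are metrisable. So Theorem \ref{Equivalence} remains true if all regular $\omega$-posets are allowed as objects, as in \cite{BM}.

The refiners in \cite{BM} are only required to preserve the weaker relation $\overline{p}\cap\overline{q}\neq\emptyset$. These are covered too, because Lemma \ref{UniquePoint} holds for selectors $L$ whose elements are pairwise related in this way. Indeed, take a point $S\subseteq L$ and $p\in L$. For each $s\in S$, there is $t\in S$ with $\overline{t}\subseteq[s]$, so $\overline{p}$ meets $[s]$. As $\overline{p}$ is closed, $S\in\overline{p}$, and the rest of the argument is unchanged.
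\end{rmk}

\end{document}
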